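\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\SaS}{\mathrm{S}\alpha\mathrm{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\hT}{\widehat{T}}

\title[Functional central limit theorem: a short proof]{A short proof of the
functional central limit theorem for heavy tailed infinitely divisible
processes generated by conservative flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Owada and Samorodnitsky on the
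convergence of partial sums of heavy tailed stationary infinitely divisible
processes to the Mittag--Leffler fractional stable motion. The
finite-dimensional distributions are obtained from one moment computation,
carried out under the invariant measure of the flow. Tightness follows from
Doob's inequality and the vanishing quadratic variation of the Mittag--Leffler
process. The same argument covers all $0<\alpha<2$. It needs neither the
assumption on entrance densities nor the boundedness and uniformity assumptions
on the kernel that appear in the original theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a symmetric stationary sequence $\mathbf X=(X_1,X_2,\ldots)$, one would
like to find constants $c_n\to\infty$ and a nondegenerate process $Y$ for which
\begin{equation}\label{e:fclt}
\Biggl(\frac1{c_n}\sum_{k=1}^{\lfloor nt\rfloor}X_k,\ t\ge0\Biggr)
\Rightarrow\bigl(Y(t),\ t\ge0\bigr).
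\end{equation}
If the $X_k$ are independent and have regularly varying tails of index
$-\alpha$, $0<\alpha<2$, then $Y$ is a symmetric $\alpha$-stable ($\SaS$)
L\'evy motion. Long memory can change both the order of $c_n$ and the limit.
For instance, moving averages with slowly decaying coefficients lead to linear
fractional stable motions. A general account of these phenomena is in
\citet{S16}.

\citet{OS15} found a different kind of limit. They considered infinitely
divisible sequences whose memory comes from a conservative map $T$ preserving
an infinite measure, and proved \eqref{e:fclt} with $Y$ a stable integral of
randomly shifted Mittag--Leffler processes. Their proof has three parts. The
first is a functional Darling--Kac theorem in the strong distributional sense,
which extends results of \citet{DK57}, \citet{B71} and \citet{A81}. The second
transfers that theorem to the invariant measure conditioned on an early visit
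to a reference set $A$. This part needs an additional assumption on the
position at which orbits enter $A$. The third part establishes tightness by
dividing the jumps into three ranges, with estimates that depend on whether
$\alpha$ is smaller than, equal to or larger than $1$.

Later work extended the model. \citet{JOS17} treated kernels of mean zero for
flows built from Harris chains. \citet{BOW20} treated multiple integrals, using
series representations and the method of moments. For single integrals their
result gives a second route to the same limit, but under a local assumption: it
prescribes the asymptotics of the individual iterates of the dual operator of
$T$. This excludes, for example, periodic Markov chains. They also require a
bounded and almost everywhere continuous kernel.

The purpose of this paper is to prove the full theorem of \citet{OS15}, under
weaker assumptions, by a much shorter argument. It rests on two observations.

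First, it is easier to study occupation times under the invariant measure than
under a fixed probability measure. The measure of the set of points that visit
$A$ at $m$ given times depends only on the gaps between those times. When the
gaps are used as coordinates, the Darling--Kac property gives the limit of the
$m$th moment at once. The time and the place of the first entrance to $A$ never
have to be examined.

Second, given the Poisson points behind the random measure, the partial sum
process is a sum of functions of bounded variation with random signs. Its
oscillation over a partition is then controlled by the quadratic variation of
the occupation time over that partition. This is a function of finitely many
coordinates, so tightness follows from the finite-dimensional result that is
needed in any case.

Several ingredients are taken from earlier work. The use of moments for
occupation times goes back to \citet{DK57}. \citet{BOW20} compute moments under
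the conditioned invariant measure, and Lemma~\ref{l:limit} below is a form of
the single integral case of their moment formula. Passing from occupation times
to the infinitely divisible process by uniform integrability is the scheme of
\citet{OS15}. The reduction of a maximal inequality for sums of monotone
functions to Doob's inequality, by averaging over functions with one jump, is
taken from \citet[Lemma 14]{AFL26}. We prove all of these steps in the form in
which we need them, and no result of \citet{OS15} is used.

Section~\ref{sec:setup} introduces the model and Section~\ref{sec:limit} the
limit. Section~\ref{sec:ergodic} collects the classical facts from ergodic
theory that we use. The theorem is stated, and compared with the original one,
in Section~\ref{sec:clt}. Occupation times are handled in
Section~\ref{sec:distr}, and Section~\ref{sec:proof} completes the proof.

\section{The setup}\label{sec:setup}

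Throughout, $(E,\mathcal E,\mu)$ is a $\sigma$-finite measure space with
$\mu(E)=\infty$, and $T:E\to E$ is a conservative ergodic map preserving $\mu$.
We write $\mu(g)=\int_Eg\,d\mu$ and $S_n(g)=\sum_{k=1}^ng\circ T^k$. The class
of regularly varying functions or sequences of index $\gamma$ is denoted by
$RV_\gamma$. The letter $C$ stands for a finite constant that does not depend
on $n$ and may change from line to line.

Let $M$ be a homogeneous symmetric infinitely divisible random measure on $E$
without a Gaussian component, with control measure $\mu$ and symmetric local
L\'evy measure $\rho$. The integral $\int_Eg\,dM$ exists when
\begin{equation}\label{e:integrable}
\int_E\int_\R\min\bigl(1,x^2g(s)^2\bigr)\,\rho(dx)\,\mu(ds)<\infty .
\end{equation}
It is linear in $g$, and
\begin{equation}\label{e:chf}
\mathbb E\exp\Bigl\{i\int_Eg\,dM\Bigr\}
=\exp\Bigl\{-\int_E\int_\R\bigl(1-\cos(xg(s))\bigr)\rho(dx)\,\mu(ds)\Bigr\};
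\end{equation}
see \citet{RR89}. We assume that, for some $0<\alpha<2$ and $p_0<2$,
\begin{equation}\label{e:rho}
\rho(\cdot,\infty)\in RV_{-\alpha}\ \text{ at infinity},\qquad
x^{p_0}\rho(x,\infty)\to0\ \text{ as }x\downarrow0 .
\end{equation}
For a kernel $f:E\to\R$, the stationary sequence under study is
\begin{equation}\label{e:process}
X_k=\int_Ef\circ T^k\,dM,\qquad k=1,2,\ldots.
\end{equation}

\section{The limiting process}\label{sec:limit}

Fix $0<\beta<1$, and let $\sigma$ be the subordinator with
$\mathbb Ee^{-\theta\sigma(v)}=e^{-v\theta^\beta}$. Its paths are strictly
increasing, so its inverse, the Mittag--Leffler process
\[
M_\beta(t)=\inf\{v\ge0:\sigma(v)\ge t\}=\Leb\{v\ge0:\sigma(v)\le t\},
\qquad t\ge0,
\]
is continuous and nondecreasing. It is $\beta$-self-similar and has moments of
all orders; see \citet{B71}. Put $\nu(dx)=(1-\beta)x^{-\beta}\,dx$ on
$(0,\infty)$. The $\beta$-Mittag--Leffler fractional $\SaS$ motion
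$Y_{\alpha,\beta}$ is the $\SaS$ process whose law is given by
\begin{equation}\label{e:Y}
\mathbb E\exp\Bigl\{i\sum_j\theta_jY_{\alpha,\beta}(t_j)\Bigr\}
=\exp\Bigl\{-\int_0^\infty\mathbb E\Bigl|\sum_j\theta_j
M_\beta\bigl((t_j-x)_+\bigr)\Bigr|^\alpha\nu(dx)\Bigr\}.
\end{equation}
A change of variable in \eqref{e:Y} shows that it is self-similar with exponent
$H=\beta+(1-\beta)/\alpha$.

The restriction of $\nu$ to $(0,1]$ is a probability measure. Let $\xi$ have
this law and be independent of $\sigma$, and set
\[
\Lambda(t)=M_\beta\bigl((t-\xi)_+\bigr),\qquad0\le t\le1 .
\]
If all the $t_j$ lie in $[0,1]$, the right-hand side of \eqref{e:Y} equals
$\exp\{-\mathbb E|\sum_j\theta_j\Lambda(t_j)|^\alpha\}$.

We will recognize $\Lambda$ by its moments. Let
$U(du)=u^{\beta-1}du/\Gamma(\beta)$ on $[0,\infty)$, and for $m\ge1$ define the
measure
\[
\pi^{(m)}=\Gamma(2-\beta)\,\Leb\times U\times\cdots\times U
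\quad\text{on }[0,\infty)^m .
\]
Given finitely many $\theta_j\in\R$ and $t_j\in[0,1]$, put
\begin{equation}\label{e:h}
h=\sum_j\theta_j\one_{[0,t_j]},\qquad
h_m(u_1,\ldots,u_m)=\prod_{i=1}^mh(u_1+\cdots+u_i).
\end{equation}
The function $h_m$ is bounded and vanishes outside $[0,1]^m$. Its
discontinuities lie in finitely many hyperplanes.

\begin{lemma}\label{l:limit}
For every $m\ge1$,
\[
\mathbb E\Bigl(\sum_j\theta_j\Lambda(t_j)\Bigr)^m=m!\int h_m\,d\pi^{(m)},
\]
and these moments determine the law of $\sum_j\theta_j\Lambda(t_j)$.
\end{lemma}

\begin{proof}
Since $\Lambda(t)=\Leb\{v\ge 0:\xi+\sigma(v)\le t\}$, we have
\[
\Bigl(\sum_j\theta_j\Lambda(t_j)\Bigr)^m
=\Bigl(\int_0^\infty h\bigl(\xi+\sigma(v)\bigr)dv\Bigr)^m
=m!\int_{0<v_1<\cdots<v_m}\prod_{i=1}^mh\bigl(\xi+\sigma(v_i)\bigr)\,
dv_1\cdots dv_m .
\]
The measure $\int_0^\infty\mathbb P(\sigma(v)\in\cdot)\,dv$ has Laplace
transform $\theta^{-\beta}$, so it equals $U$. Because $\sigma$ has stationary
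independent increments, the expectation of the last expression is $m!$ times
the integral of $h_m$ with respect to $(\nu*U)\times U\times\cdots\times U$.
Here we replaced the law of $\xi$ by $\nu$, which is harmless since $h=0$ on
$(1,\infty)$. The Laplace transform of $\nu$ is
$\Gamma(2-\beta)\theta^{\beta-1}$, so $\nu*U=\Gamma(2-\beta)\Leb$, and the
formula follows. It bounds the $m$th moment by $m!\,C^m$, with $C$ independent
of $m$. Hence the moment generating function is finite near the origin.
\end{proof}

\section{Some ergodic theory}\label{sec:ergodic}

The material in this section is classical; see \citet{A97}. The dual operator
$\hT$ is the positive operator on $L^1(\mu)$ defined by
\[
\int_E(\hT g)\,g'\,d\mu=\int_Eg\,(g'\circ T)\,d\mu,\qquad
g\in L^1(\mu),\ g'\in L^\infty(\mu).
\]
Since $T$ preserves $\mu$, we have $\hT g\le1$ whenever $0\le g\le1$. A set $A$
with $0<\mu(A)<\infty$ is a Darling--Kac set with normalizing sequence $(a_n)$
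if
\begin{equation}\label{e:DK}
\frac1{a_n}\sum_{k=1}^n\hT^k\one_A\to\mu(A)\qquad\text{uniformly, a.e.\ on }A .
\end{equation}
From now on $A$ is such a set and $(a_n)\in RV_\beta$ with $0<\beta<1$. It is
convenient to write
\[
d_n=\Gamma(1+\beta)\,a_n .
\]

Let $\varphi(s)=\inf\{k\ge1:T^ks\in A\}$, which is finite a.e. The induced map
$T_As=T^{\varphi(s)}s$ is an ergodic map of $A$ that preserves the restriction
of $\mu$ to $A$ \citep[Section 1.5]{A97}. The wandering rate of $A$ is
\[
w_n=\mu\Bigl(\bigcup_{k=0}^{n-1}T^{-k}A\Bigr)=\mu(\varphi\le n)
=\sum_{j=0}^{n-1}\mu\bigl(A\cap\{\varphi>j\}\bigr),
\]
where the last equality comes from splitting the union according to the last
visit to $A$. The two sequences are linked by the asymptotic renewal relation
\begin{equation}\label{e:renewal}
\frac n{w_nd_n}\to\Gamma(2-\beta).
\end{equation}
In particular, $(w_n)\in RV_{1-\beta}$.

This relation is usually stated with regular variation assumed for $(w_n)$
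\citep[Proposition 3.8.7]{A97}, so we recall the argument. Splitting $A$
according to the last visit to $A$ in $\{0,\ldots,n\}$ gives
$\mu(A)=\sum_{k=0}^n\int_A(\hT^k\one_A)\one_{\{\varphi>n-k\}}\,d\mu$.
Therefore, for $\lambda>0$,
\[
\frac{\mu(A)}{1-e^{-\lambda}}
=\int_A\Bigl(\sum_{k\ge0}e^{-\lambda k}\hT^k\one_A\Bigr)
\Bigl(\sum_{j\ge0}e^{-\lambda j}\one_{\{\varphi>j\}}\Bigr)d\mu .
\]
Karamata's Tauberian theorem says that for $u_k\ge0$ and $R\in RV_\gamma$,
$\gamma>0$, the relation $\sum_{k\le n}u_k\sim R(n)$ is equivalent to
$\sum_ke^{-\lambda k}u_k\sim\Gamma(1+\gamma)R(1/\lambda)$ as
$\lambda\downarrow0$ \citep[Theorem 1.7.1]{BGT87}. By \eqref{e:DK} and
summation by parts, the first factor in the integral is thus asymptotic to
$\mu(A)d_{\lfloor1/\lambda\rfloor}$, uniformly a.e.\ on $A$. Hence
$\sum_je^{-\lambda j}\mu(A\cap\{\varphi>j\})\sim
1/(\lambda d_{\lfloor1/\lambda\rfloor})$, and the same theorem with
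$\gamma=1-\beta$ gives \eqref{e:renewal}.

\section{The central limit theorem}\label{sec:clt}

Let $\rho^\leftarrow(y)=\inf\{x\ge0:\rho(x,\infty)\le y\}$ and
$C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$. We use the normalizing
sequence of \citet{OS15},
\begin{equation}\label{e:cn}
c_n=\Gamma(1+\beta)\,C_\alpha^{-1/\alpha}\,a_n\,\rho^\leftarrow(1/w_n).
\end{equation}
By \eqref{e:rho} and \eqref{e:renewal} it belongs to $RV_H$. We consider only
those $n$ that are large enough for $c_n$ to be positive.

\begin{theorem}\label{t:main}
Let $T$ be a conservative ergodic measure preserving map of an infinite
$\sigma$-finite measure space $(E,\mathcal E,\mu)$, and let $A$ be a
Darling--Kac set whose normalizing sequence belongs to $RV_\beta$, $0<\beta<1$.
Suppose that $\rho$ satisfies \eqref{e:rho}, that $f$ vanishes outside $A$, and
that
\begin{equation}\label{e:f}
f\in L^p(\mu)\quad\text{for some $p\ge1$ with $p>\max(\alpha,p_0)$.}
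\end{equation}
Then the process \eqref{e:process} is well defined, $Y_{\alpha,\beta}$ has a
continuous version, and
\begin{equation}\label{e:main}
\frac1{c_n}\sum_{k=1}^{\lfloor n\,\cdot\rfloor}X_k\Rightarrow
2^{1/\alpha}\mu(f)\,Y_{\alpha,\beta}
\end{equation}
in $D[0,\infty)$ with the $J_1$ topology. If $\lfloor n\,\cdot\rfloor$ is
replaced by $\lceil n\,\cdot\rceil$, the left-hand side changes by a process
that tends to zero in probability, uniformly on compact intervals.
\end{theorem}

\begin{remark}\label{r:compare}
Theorem~\ref{t:main} contains Theorem 5.1 of \citet{OS15}. That theorem
requires $f\in L^{1\vee p}(\mu)$ for some $p>p_0$ when $\alpha<1$,
$f\in L^\infty(\mu)$ when $\alpha=1$, and $f\in L^2(\mu)$ when $\alpha>1$. Each
of these conditions implies \eqref{e:f}; in the last two cases take $p=2$. It
also has the following hypotheses, which are not needed here:
\begin{enumerate}
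\item[(a)] with $A_n=A^c\cap\{\varphi=n\}$, the functions
$\hT^n\one_{A_n}/\mu(A_n)$ converge uniformly, a.e.\ on $A$;
\item[(b)] if $\alpha>1$, either $f$ is bounded or $A$ is a uniform set for
$|f|$;
\item[(c)] $\mu(f)\ne0$, which only makes the limit nondegenerate.
\end{enumerate}
\end{remark}

\begin{remark}\label{r:constant}
The factor $2^{1/\alpha}$ is absent from the statement printed in \citet{OS15}.
With the normalizations \eqref{e:Y} and \eqref{e:cn} it has to be there. The
reason is that $\rho^\leftarrow$ inverts a one-sided tail, whereas a $\SaS$ law
of unit scale has L\'evy measure with right tail $\frac12C_\alpha x^{-\alpha}$.
The limiting L\'evy measures computed in Section 7 of that paper are in fact
those of the right-hand side of \eqref{e:main}. The factor disappears if
$\rho^\leftarrow$ is defined as the inverse of the two-sided tail of $\rho$.
\end{remark}

\begin{example}
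Let $T$ be the shift on the path space of an irreducible null recurrent Markov
chain $(x_k)_{k\ge0}$ on $\mathbb Z$. Let $\mu$ be the stationary measure on
paths, normalized so that $A=\{x_0=0\}$ has measure one. The Markov property
gives $\hT^k\one_A=P_0(x_k=0)$ on $A$, so \eqref{e:DK} holds with
$a_n=\sum_{k=1}^nP_0(x_k=0)$. If this sequence belongs to $RV_\beta$,
$0<\beta<1$, then Theorem~\ref{t:main} applies to every $f$ that vanishes
outside $A$ and satisfies \eqref{e:f}. The chain may be periodic, and $f$ may
be unbounded and depend on the whole path.
\end{example}

\section{A distributional result for occupation times}\label{sec:distr}

For $f$ vanishing outside $A$, define
\[
\mu_n=\frac{\mu(\,\cdot\cap\{\varphi\le n\})}{w_n},\qquad
\Lambda_n^f(t)=\frac{S_{\lfloor nt\rfloor}(f)}{d_n},\quad0\le t\le1 .
\]
Then $\mu_n$ is a probability measure, and $\Lambda_n^f$ vanishes outside
$\{\varphi\le n\}$. By the invariance of $\mu$ and \eqref{e:renewal},
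\begin{equation}\label{e:first}
\int_E\Lambda_n^{|f|}(1)\,d\mu_n=\frac n{w_nd_n}\,\mu(|f|)\le C\mu(|f|),
\end{equation}
where $C$ does not depend on $f$.

\begin{proposition}\label{p:occupation}
Let $f\in L^p(\mu)$, $p\ge1$, vanish outside $A$.
\begin{enumerate}
\item[(i)] The finite-dimensional distributions of $\Lambda_n^f$ under $\mu_n$
converge to those of $\mu(f)\Lambda$.
\item[(ii)] For every $0<q<p$,
$\ \sup_n\int_E\bigl(\Lambda_n^{|f|}(1)\bigr)^q\,d\mu_n<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with $f=\one_A$. Fix $m\ge1$. Let $\pi_n^{(m)}$ be the measure on
$[0,\infty)^m$ that assigns to the point $(l_1,\ldots,l_m)/n$, for integers
$l_1\ge1$ and $l_2,\ldots,l_m\ge0$, the mass
\[
\frac1{w_nd_n^m}\,\mu\Bigl(\bigcap_{i=1}^mT^{-(l_1+\cdots+l_i)}A\Bigr)
=\frac1{w_nd_n^m}\int_EQ_{l_m}\cdots Q_{l_2}\one_A\,d\mu,
\qquad Q_lg:=\one_A\hT^lg .
\]
The equality follows from the invariance of $\mu$, which removes $l_1$, and
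from duality. For $u>0$, \eqref{e:DK} and the regular variation of $(a_n)$ give
\[
\frac1{d_n}\sum_{0\le l\le nu}Q_l\one_A=\bigl(\mu(A)\,U[0,u]+o(1)\bigr)\one_A,
\]
with an error that is uniform a.e. The operators $Q_l$ are positive, so this
estimate can be applied $m-1$ times in succession. With \eqref{e:renewal} it
yields, for all $u_1,\ldots,u_m>0$,
\[
\pi_n^{(m)}\Bigl(\prod_{i=1}^m[0,u_i]\Bigr)
=\frac{\lfloor nu_1\rfloor}{w_nd_n}\,\mu(A)
\prod_{i=2}^m\bigl(\mu(A)\,U[0,u_i]+o(1)\bigr)
\to\mu(A)^m\,\pi^{(m)}\Bigl(\prod_{i=1}^m[0,u_i]\Bigr).
\]
Hence, on $[0,1]^m$, the measures $\pi_n^{(m)}$ converge weakly to the
absolutely continuous measure $\mu(A)^m\pi^{(m)}$.

With $h$ as in \eqref{e:h}, we have
\[
\int_E\Bigl(\sum_j\theta_j\Lambda_n^{\one_A}(t_j)\Bigr)^md\mu_n
=\frac1{w_nd_n^m}\sum_{k_1,\ldots,k_m\ge1}\ \prod_{i=1}^mh(k_i/n)\
\mu\Bigl(\bigcap_{i=1}^mT^{-k_i}A\Bigr).
\]
Arrange the $k_i$ in nondecreasing order, and let $l_1$ be the smallest of them
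and $l_2,\ldots,l_m$ the successive gaps. A vector $(l_1,\ldots,l_m)$ comes
from exactly $m!$ tuples $(k_1,\ldots,k_m)$ if no gap is zero, and from fewer
otherwise. The vectors with a zero gap that contribute to the sum correspond to
points on the boundary of $[0,1]^m$, whose $\pi_n^{(m)}$-measure tends to zero.
So the $m$th moment equals
\[
m!\int h_m\,d\pi_n^{(m)}+o(1)\to\mu(A)^m\,m!\int h_m\,d\pi^{(m)} .
\]
Lemma~\ref{l:limit}, the method of moments and the Cram\'er--Wold device give
(i) for $f=\one_A$. We have also shown that
\begin{equation}\label{e:allmoments}
\sup_n\int_E\bigl(\Lambda_n^{\one_A}(1)\bigr)^m\,d\mu_n<\infty
\qquad\text{for every }m\ge1 .
\end{equation}

Next, let $f$ be general and put $g=f-\mu(f)\one_A/\mu(A)$, so that $\mu(g)=0$.
Since $T_A$ is ergodic, the mean ergodic theorem shows that the functions
$u-u\circ T_A$, $u\in L^2(A)$, are dense among the functions of mean zero in
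$L^2(A)$. Consequently those with $u$ bounded are dense among the functions of
mean zero in $L^1(A)$. Given $\varepsilon>0$, we may therefore write
\[
g=u-u\circ T_A+r\quad\text{on }A,\qquad u\text{ bounded},\quad
\mu(|r|)\le\varepsilon,
\]
with $r=0$ outside $A$. The successive visits of a $T$-orbit to $A$ form a
$T_A$-orbit, so the contribution of $u-u\circ T_A$ to $S_k(g)$ telescopes.
Thus $|S_k(g)|\le2\|u\|_\infty+S_n(|r|)$ a.e.\ for $k\le n$, and
\eqref{e:first} gives
\[
\int_E|\Lambda_n^g(t)|\,d\mu_n\le\frac{2\|u\|_\infty}{d_n}+C\varepsilon,
\qquad0\le t\le1 .
\]
Letting $n\to\infty$ and then $\varepsilon\to0$, we see that this integral
tends to zero. This proves (i).

Finally, H\"older's inequality for sums gives
\[
\Lambda_n^{|f|}(1)\le\bigl(\Lambda_n^{|f|^p}(1)\bigr)^{1/p}
\bigl(\Lambda_n^{\one_A}(1)\bigr)^{1-1/p}.
\]
The first factor is bounded in $L^p(\mu_n)$ by \eqref{e:first}, and the second
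has bounded moments of every order by \eqref{e:allmoments}. H\"older's
inequality for integrals now gives (ii).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We need two lemmas. The first converts weak convergence under $\mu_n$ into
convergence of integrals against the L\'evy measure. Put
\[
b_n=\frac{c_n}{d_n}=C_\alpha^{-1/\alpha}\rho^\leftarrow(1/w_n),\qquad
\rho_n(B)=w_n\,\rho(b_nB).
\]
Since $w_n\to\infty$, regular variation gives $b_n\to\infty$ and
\begin{equation}\label{e:tail}
\rho_n(x,\infty)\to C_\alpha x^{-\alpha},\qquad x>0 .
\end{equation}

\begin{lemma}\label{l:levy}
Let $\chi$ be an even continuous function with $0\le\chi(x)\le2\min(1,x^2)$.
Let $W_n$ be measurable functions on $E$ that vanish outside
$\{\varphi\le n\}$. Suppose that $W_n\Rightarrow W$ under $\mu_n$, and that
$\sup_n\int|W_n|^q\,d\mu_n<\infty$ for some $q>\max(\alpha,p_0)$. Then
\[
\int_E\int_\R\chi\Bigl(\frac{xW_n}{b_n}\Bigr)\rho(dx)\,d\mu\to
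k_\chi\,\mathbb E|W|^\alpha,\qquad
k_\chi:=2C_\alpha\int_0^\infty\chi(x)\,\alpha x^{-\alpha-1}\,dx .
\]
\end{lemma}

\begin{proof}
The left-hand side is $\int_E\psi_n(W_n)\,d\mu_n$, where
$\psi_n(y)=\int\chi(xy)\rho_n(dx)$. Fix $\gamma$ with
$\max(\alpha,p_0)<\gamma<\min(q,2)$. By \eqref{e:rho}, the function
$R(x)=x^\gamma\rho(x,\infty)$ is bounded on bounded intervals and is regularly
varying with a positive index. For such a function
$\sup_{x\le b}R(x)\sim R(b)$ as $b\to\infty$ \citep[Theorem 1.5.3]{BGT87}.
So, for $0<x\le1$ and large $n$,
\[
x^\gamma\rho_n(x,\infty)=\rho_n(1,\infty)\,\frac{R(b_nx)}{R(b_n)}\le C .
\]
By monotonicity, $\rho_n(x,\infty)\le C(1+x^{-\gamma})$ for all $x>0$. It
follows that, for $0<\varepsilon\le1$ and $y\neq0$,
\begin{equation}\label{e:small}
\int_\R\min(\varepsilon^2,x^2y^2)\,\rho_n(dx)
=4\int_0^\varepsilon u\,\rho_n\bigl(u/|y|,\infty\bigr)\,du
\le C\varepsilon^{2-\gamma}\bigl(1+|y|^\gamma\bigr).
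\end{equation}

Suppose that $y_n\to y\in\R$. By \eqref{e:tail} and monotonicity,
$\rho_n\{x:|xy_n|>u\}\to2C_\alpha|y|^\alpha u^{-\alpha}$ for every $u>0$. Hence
the part of $\psi_n(y_n)$ that comes from $\{|xy_n|>\varepsilon\}$ converges to
$2C_\alpha|y|^\alpha\int_\varepsilon^\infty\chi(u)\alpha u^{-\alpha-1}du$. The
remaining part is at most $C\varepsilon^{2-\gamma}$ by \eqref{e:small}.
Therefore $\psi_n(y_n)\to k_\chi|y|^\alpha$, and the continuous mapping theorem
gives $\psi_n(W_n)\Rightarrow k_\chi|W|^\alpha$ under $\mu_n$. Taking
$\varepsilon=1$ in \eqref{e:small}, we get
$\psi_n(W_n)\le C(1+|W_n|^\gamma)$. Since $\gamma<q$, this sequence is
uniformly integrable, and the expectations converge.
\end{proof}

The second lemma is a maximal inequality. It holds for any symmetric L\'evy
measure $\rho$.

\begin{lemma}\label{l:max}
Let $g_1,\ldots,g_n$ satisfy \eqref{e:integrable} and vanish outside a set $B$
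of finite measure. For integers $0=n_0\le n_1\le\cdots\le n_J=n$, put
\[
G=\Biggl(\sum_{j=1}^J\Bigl(\sum_{n_{j-1}<l\le n_j}|g_l|\Bigr)^2\Biggr)^{1/2}.
\]
Then
\[
\mathbb P\Biggl(\max_{1\le j\le J}\ \max_{n_{j-1}\le k\le n_j}
\Bigl|\sum_{n_{j-1}<l\le k}\int_Eg_l\,dM\Bigr|>1\Biggr)
\le4\int_E\int_\R\min(1,x^2G^2)\,\rho(dx)\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $(\epsilon_i)$ be independent symmetric random signs. We claim that for
every finite real matrix $(z_{il})$,
\begin{equation}\label{e:doob}
\mathbb E\max_k\Bigl(\sum_i\epsilon_i\sum_{l\le k}z_{il}\Bigr)^2
\le4\sum_ir_i^2,\qquad r_i:=\sum_l|z_{il}| .
\end{equation}
The left-hand side is a convex function of the matrix. The matrix is a convex
combination of matrices in which, for each $i$, one entry of row $i$ equals
$\pm r_i$ and the others are zero. For a matrix of that form each sign enters
the sum at a single time. The sum is then a martingale in $k$ with final
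variance $\sum_ir_i^2$, and \eqref{e:doob} is Doob's inequality.

Suppose first that $\rho$ is finite. By \eqref{e:chf}, the vector
$(\int g_l\,dM)_l$ has the law of $(\sum_i\epsilon_ix_ig_l(s_i))_l$, where the
$(x_i,s_i)$ are the finitely many points of a Poisson process on $\R\times B$
with mean measure $\rho\times\mu$, independent of the signs. Condition on these
points, apply \eqref{e:doob} to each block $n_{j-1}<l\le n_j$, and sum over
$j$. By Chebyshev's inequality, the conditional probability of the event in the
lemma is at most
\[
\min\Bigl(1,\ 4\sum_ix_i^2G(s_i)^2\Bigr)
\le4\sum_i\min\bigl(1,x_i^2G(s_i)^2\bigr).
\]
Taking expectations proves the inequality.

For general $\rho$, apply this to the restriction of $\rho$ to
$\{|x|>\delta\}$ and let $\delta\downarrow0$. By \eqref{e:chf} the
corresponding vectors converge weakly to $(\int g_l\,dM)_l$. The event in the
lemma is given by an open subset of $\R^n$, so the bound passes to the limit.
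\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $q$ with $\max(\alpha,p_0)<q<p$. Inequality \eqref{e:small}, with
$\varepsilon=1$ and one fixed $n$, gives
$\int\min(1,x^2y^2)\rho(dx)\le C(1+|y|^q)$. Since $f\in L^p(\mu)$ vanishes
outside a set of finite measure, it satisfies \eqref{e:integrable}, and the
process $\mathbf X$ is well defined. Let
\[
Z_n(t)=\frac1{c_n}\sum_{k=1}^{\lfloor nt\rfloor}X_k .
\]
We first work on $[0,1]$, where $Z_n(t)=b_n^{-1}\int_E\Lambda_n^f(t)\,dM$.

\smallskip
\emph{Finite-dimensional distributions.}
Let $W_n=\sum_j\theta_j\Lambda_n^f(t_j)$ with $t_j\in[0,1]$. Since
$|W_n|\le C\Lambda_n^{|f|}(1)$, Proposition~\ref{p:occupation} shows that
Lemma~\ref{l:levy} applies, with $W=\mu(f)\sum_j\theta_j\Lambda(t_j)$. For
$\chi(x)=1-\cos x$, an integration by parts gives $k_\chi=2$. So, by
\eqref{e:chf},
\[
\mathbb E\exp\Bigl\{i\sum_j\theta_jZ_n(t_j)\Bigr\}\to
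\exp\Bigl\{-2|\mu(f)|^\alpha\,
\mathbb E\Bigl|\sum_j\theta_j\Lambda(t_j)\Bigr|^\alpha\Bigr\}.
\]
By \eqref{e:Y}, the limit is the joint characteristic function of the variables
$2^{1/\alpha}\mu(f)Y_{\alpha,\beta}(t_j)$.

\smallskip
\emph{Tightness.}
For an integer $J\ge1$ and a function $y$ on $[0,1]$, write
\[
V_J(y)=\Biggl(\sum_{j=1}^J\Bigl(y\bigl(\tfrac jJ\bigr)
-y\bigl(\tfrac{j-1}J\bigr)\Bigr)^2\Biggr)^{1/2}.
\]
Fix $\eta>0$, and use Lemma~\ref{l:max} with $g_l=f\circ T^l/(\eta c_n)$ and
$n_j=\lfloor nj/J\rfloor$. Then $G=W_n/b_n$, where now
$W_n=V_J(\Lambda_n^{|f|})/\eta$. Two points at distance at most $1/J$ lie in
the same interval $[(j-1)/J,j/J]$ or in adjacent ones. Hence
\[
\mathbb P\Bigl(\sup_{|t-s|\le1/J}|Z_n(t)-Z_n(s)|>3\eta\Bigr)
\le4\int_E\int_\R\min\Bigl(1,\frac{x^2W_n^2}{b_n^2}\Bigr)\rho(dx)\,d\mu .
\]
The functional $V_J$ is a continuous function of finitely many coordinates, and
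$V_J(\Lambda_n^{|f|})\le\Lambda_n^{|f|}(1)$. Proposition~\ref{p:occupation} for
$|f|$ therefore allows us to apply Lemma~\ref{l:levy} again, this time with
$\chi(x)=\min(1,x^2)$. We obtain
\begin{equation}\label{e:modulus}
\limsup_{n\to\infty}
\mathbb P\Bigl(\sup_{|t-s|\le1/J}|Z_n(t)-Z_n(s)|>3\eta\Bigr)
\le4k_\chi\,\eta^{-\alpha}\mu(|f|)^\alpha\,\mathbb E\,V_J(\Lambda)^\alpha .
\end{equation}
Since $\Lambda$ is continuous and nondecreasing,
\[
V_J(\Lambda)^2\le\Lambda(1)\max_{j\le J}
\Bigl(\Lambda\bigl(\tfrac jJ\bigr)-\Lambda\bigl(\tfrac{j-1}J\bigr)\Bigr)\to0
\qquad\text{a.s.\ as }J\to\infty .
\]
Also $V_J(\Lambda)\le\Lambda(1)$, which has all moments. By dominated
convergence, the right-hand side of \eqref{e:modulus} tends to zero as
$J\to\infty$, for every $\eta>0$. Together with $Z_n(0)=0$, this is the
standard condition for $(Z_n)$ to be tight in $D[0,1]$ and for all of its limit
points to be continuous \citep[Theorem 15.5]{Bi68}. Thus \eqref{e:main} holds
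in $D[0,1]$, with a continuous limit. The choice $f=\one_A$ shows that
$Y_{\alpha,\beta}$ has a continuous version on $[0,1]$, and hence, by
self-similarity, on $[0,\infty)$.

\smallskip
\emph{Longer time intervals.}
For an integer $L\ge1$ we have $Z_n(Lt)=(c_{nL}/c_n)Z_{nL}(t)$ and
$c_{nL}/c_n\to L^H$. Since $Y_{\alpha,\beta}$ is $H$-self-similar,
\eqref{e:main} holds in $D[0,L]$. Convergence in every $D[0,L]$ to a continuous
process gives convergence in $D[0,\infty)$ \citep[Section 16]{Bi99}. Finally,
replacing $\lfloor nt\rfloor$ by $\lceil nt\rceil$ changes $Z_n$ on $[0,L]$ by
at most its largest jump on that interval. This jump tends to zero in
probability because the limit is continuous.
\end{proof}

\end{document}
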